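\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Rev}{Rev}

\title{The Threshold for Pure Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pure bundling is the selling mechanism in which $n$ items are offered only as a whole, at a single price. We determine exactly when it maximizes revenue among all randomized mechanisms, for one additive buyer whose values are independent and uniform on $[c,c+1]$. Pavlov answered this question for $n=2$, and Daskalakis, Deckelbaum and Tzamos showed that pure bundling is optimal for any fixed $n$ and sufficiently large $c$. For every $n\ge3$, we prove that it is optimal if and only if $c\ge c_n$, where $c_3=0.2744\ldots$ is an explicit algebraic number and $c_n=(n!-n-1)/n^2$ for $n\ge4$. We also obtain a necessary and sufficient condition for independent values with arbitrary positive Lipschitz densities on a common interval $[a,b]$. Once $n$ exceeds a constant which depends only on the regularity of the densities, pure bundling is optimal if and only if the best price for the bundle is at most $(n-1)a+b$.
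\end{abstract}

\maketitle

\section{Introduction}

The revenue from selling one item to one buyer is maximized by posting a price~\cite{Mye,RZ}. For several items no comparable rule is known, even when the buyer's values are independent and additive, and exact solutions with more than two items are rare. Notable ones, for values uniform on $[0,1]$, were found by Manelli and Vincent~\cite{MV} for up to three items and by Giannakopoulos and Koutsoupias~\cite{GK} for up to six.

In this paper, we study when the simplest mechanism for several items is optimal. This is \emph{pure bundling}, in which the buyer either takes all $n$ items at a posted price or takes nothing. By the law of large numbers, it is asymptotically optimal for many independent, identically distributed items~\cite{Arm,BB}. Exact optimality is more delicate. For two independent items, Menicucci, Hurkens and Jeon~\cite{MHJ} showed that nonnegative virtual values suffice. For any number of items, Haghpanah and Hartline~\cite{HH} gave a sufficient condition in terms of the dependence between relative values and the value of the bundle. Daskalakis, Deckelbaum and Tzamos~\cite{DDT} characterized optimality by two multidimensional stochastic dominance relations, each of which is an infinite family of inequalities.

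The basic test case is that of $n$ independent values, uniform on $[c,c+1]$ with $c\ge0$. Pavlov~\cite{Pav} solved the case $n=2$, where pure bundling is optimal precisely when $c$ is at least a constant close to $0.077$. For general $n$, it is shown in~\cite{DDT} that pure bundling is optimal when $n$ is fixed and $c$ is large, and is not optimal when $c$ is fixed and $n$ is large. To our knowledge, the set of $c$ for which it is optimal had not been determined for any $n\ge3$. We show that this set is $[c_n,\infty)$, where
\[
c_3=0.2744\ldots\qquad\text{and}\qquad c_n=\frac{n!-n-1}{n^2}\quad\text{for all }n\ge4.
\]

In Section~\ref{sec:background}, we fix the model and recall how revenue is expressed by a signed measure on the cube.

In Section~\ref{sec:criterion}, we show that if pure bundling is optimal, then the types who buy form a cube from which a single corner simplex has been removed. Proposition~\ref{prop:criterion} reduces optimality to an inequality for convex functions on this polytope. It is a specialization of the characterization in~\cite{DDT}, and we include a direct proof.

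In Section~\ref{sec:four}, we establish this inequality for uniform values and $n\ge4$, and thereby obtain the formula for $c_n$ in Theorem~\ref{thm:four}. The method is to push mass from a simplex to its facets, one dimension at a time. Each push frees a coordinate, along which the mass can then be carried across the cube.

In Section~\ref{sec:three}, we treat three items. Here a second kind of lottery competes with the bundle, and it determines the threshold $c_3$ of Theorem~\ref{thm:three}.

In Section~\ref{sec:general}, we allow different and arbitrary densities on a common interval, provided that their logarithms are Lipschitz. No symmetry, monotonicity or hazard rate condition is imposed. Theorem~\ref{thm:general} shows that, for all $n$ beyond an explicit constant, the optimality of pure bundling is equivalent to a single numerical inequality.

\section{Background}\label{sec:background}

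Throughout, $n\ge3$ and $Q=[0,1]^n$. We write $|x|$ for the sum of the entries of a nonnegative vector $x$, and set $a_+=\max(a,0)$ and $a_-=\max(-a,0)$. Monotonicity of a function on $Q$ always means monotonicity in each coordinate.

\subsection{Values and mechanisms}
The buyer's value for item $i$ is $c+X_i$, where $c\ge0$ and $X_1,\dots,X_n$ are independent with densities $f_1,\dots,f_n$ on $[0,1]$. Values on any common interval $[a,b]\subset[0,\infty)$ take this form after rescaling, with $c=a/(b-a)$. We write $f(x)=\prod_if_i(x_i)$, and $f_{-i}$ for the product with the $i$th factor omitted.

\begin{definition}
For $L\ge0$, the densities are \emph{$L$-regular} if they are positive and $|\log f_i(s)-\log f_i(t)|\le L|s-t|$ for all $i$, $s$ and $t$.
\end{definition}

We always assume $L$-regularity, and put $K=e^L$. Uniform values are the case $L=0$. Since each $f_i$ takes the value $1$, we have
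\begin{equation}\label{eq:K}
K^{-1}\le f_i\le K,\qquad\text{and}\qquad
K^{-1}\le\prod_{i\in S}\frac{f_i(x_i)}{f_i(0)}\le K\quad\text{whenever }\sum_{i\in S}x_i\le1.
\end{equation}

A mechanism is a menu of lotteries $q\in[0,1]^n$ with prices, where $q_i$ is the probability of receiving item $i$. The buyer is additive and risk neutral, and may decline to buy. We use the standard description of mechanisms by the buyer's utility~\cite{Roc}; see also~\cite{DDT,MV}. The utility functions of mechanisms form the set $\cU$ of convex functions $u\colon Q\to[0,\infty)$ which are nondecreasing and $1$-Lipschitz in each coordinate. Almost every type $x$ chooses the lottery $\nabla u(x)$, so the expected revenue is
\begin{equation}\label{eq:rev}
\Rev(u)=\int_Q\Bigl(\sum_{i=1}^n(c+x_i)\,\partial_iu-u\Bigr)f\,dx.
\end{equation}
Pure bundling at the price $nc+h$ has utility $u_h(x)=(|x|-h)_+$. Since it never pays to charge less than $nc$, we take $0\le h\le n$. We say that \emph{pure bundling is optimal} if some $u_h$ maximizes $\Rev$ on $\cU$.

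\subsection{The revenue measure}
As in~\cite{DDT,MV}, integration by parts gives $\Rev(u)=\int u\,d\mu$, where $\mu$ is the signed measure on $Q$ with
\begin{itemize}
\item surface density $(c+1)f$ on each facet $\{x_i=1\}$,
\item surface density $-cf$ on each facet $\{x_i=0\}$,
\item density $-\bigl(n+1+\sum_i(c+x_i)f_i'(x_i)/f_i(x_i)\bigr)f$ in the interior.
\end{itemize}
Each hyperplane $\{|x|=h\}$ is a null set for $\mu$.

\subsection{Averages over simplices}
For $k\ge1$ and $s>0$, let $Y_k^s$ denote a uniformly random point of the simplex $\{y\in[0,\infty)^k\mid |y|=s\}$. For bounded measurable $\psi$ and integrable $\rho$,
\begin{equation}\label{eq:slice}
\int_0^\infty\rho(s)\,\EE\psi(Y_k^s)\,ds=\int_{[0,\infty)^k}\frac{(k-1)!\,\rho(|y|)}{|y|^{k-1}}\,\psi(y)\,dy.
\end{equation}
We will use the following known form of the Hermite--Hadamard inequality.

\begin{lemma}\label{lem:facets}
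For $k\ge2$, the average of a continuous convex function $\psi$ over $\{y\in[0,\infty)^k\mid |y|=s\}$ is at most the mean of its averages over the $k$ facets of this simplex.
\end{lemma}

\begin{proof}
Subdivide the simplex into $k$ congruent pyramids, with apex the barycenter $b$ and with the facets as bases. A uniform point of the simplex can then be written as $(1-\lambda)b+\lambda y$, where $y$ is uniform on a uniformly chosen facet and $\lambda\in[0,1]$ is independent of $y$. Since $\EE y=b$, Jensen's inequality gives $\psi(b)\le\EE\psi(y)$. Hence $\EE\psi((1-\lambda)b+\lambda y)\le\EE\psi(y)$ by convexity.
\end{proof}

\section{Optimality conditions for pure bundling}\label{sec:criterion}

In this section, we assume that $LK^2\le n-1$, which implies $L<n-1$. Let $g$ be the density of $|X|$, and let $P(h)=\Pr(|X|\ge h)$. Then $\Rev(u_h)=(nc+h)P(h)$, and the first order condition for $h$ is
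\begin{equation}\label{eq:foc}
(nc+h)\,g(h)=P(h).
\end{equation}
For $0<h\le1$, this reads $c=C(h)$, where
\[
C(h)=\frac1n\Bigl(\frac{P(h)}{g(h)}-h\Bigr).
\]
On this interval, $g(h)=h^{n-1}\,\EE f(hY_n^1)/(n-1)!$. This is increasing in $h$, because the logarithmic derivative of $h^{n-1}f(hy)$ is at least $(n-1)/h-L$ when $|y|=1$. Therefore $C$ decreases continuously and strictly from $\infty$ to $C(1)$.

Let $\cD$ be the set of Lipschitz, convex, nonincreasing functions on $Q$. For a given $h$, put
\[
Z=\{x\in Q\mid |x|<h\}\qquad\text{and}\qquad W=Q\setminus Z.
\]

\begin{proposition}\label{prop:criterion}
If $c<C(1)$, then pure bundling is not optimal. If $c=C(h)$ with $0<h\le1$, then pure bundling is optimal if and only if
\begin{equation}\label{eq:W}
\int_W\varphi\,d\mu\le0\qquad\text{for all }\varphi\in\cD,
\end{equation}
and in that case the optimal price is $nc+h$.
\end{proposition}

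\begin{proof}
Suppose that $u_h$ is optimal. The function $(nc+h)P(h)$ has derivative $1$ at $h=0$ and vanishes at $h=n$, so $0<h<n$ and~\eqref{eq:foc} holds. Assume that $h>1$. For small $\tau>0$, let $w(x)=(x_1-1+\tau)_+$. Then $\max(u_h,\varepsilon w)\in\cU$ for $0<\varepsilon\le1$, and dominated convergence gives
\[
\lim_{\varepsilon\to0}\frac{\Rev(\max(u_h,\varepsilon w))-\Rev(u_h)}{\varepsilon}=\int_Zw\,d\mu.
\]
The facet $\{x_1=1\}$ contributes $\tau(c+1)f_1(1)\Pr(X_2+\dots+X_n<h-1)$ to this integral, and all other parts of $\mu$ contribute $O(\tau^2)$. So the limit is positive for small $\tau$, a contradiction. Hence $h\le1$ and $c=C(h)\ge C(1)$.

Now let $c=C(h)$ with $0<h\le1$, so that $u_h$ is the only candidate. For $\varphi\in\cD$ and small $\varepsilon>0$, the function $(|x|-h+\varepsilon\varphi)_+$ lies in $\cU$, and the right derivative of its revenue at $\varepsilon=0$ is $\int_W\varphi\,d\mu$. Thus~\eqref{eq:W} is necessary.

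Conversely, assume~\eqref{eq:W} and let $u\in\cU$. Then $\varphi=u-|x|+h$ lies in $\cD$, and
\[
\Rev(u)-\Rev(u_h)=\int_Zu\,d\mu+\int_W\varphi\,d\mu.
\]
It remains to show that the first integral is at most $0$. Put $S=\sum_i\int_{Z\cap\{x_i=0\}}uf$. The simplex $Z$ misses the facets $\{x_i=1\}$, and the interior density of $\mu$ on $Z$ is at most $(L(nc+1)-n-1)f\le ncLf$. By Lemma~\ref{lem:facets} and~\eqref{eq:slice},
\[
\int_Zu\,dx\le\frac1{n(n-1)}\sum_{i=1}^n\int_{Z\cap\{x_i=0\}}|x|\,u.
\]
Since $u\ge0$ and $|x|\le1$ on $Z$, it follows from~\eqref{eq:K} that $\int_Zuf\le K^2S/(n(n-1))$. Therefore $\int_Zu\,d\mu\le cS\bigl(LK^2/(n-1)-1\bigr)\le0$.
\end{proof}

We also record a formula for the integral in~\eqref{eq:W}. Let $\omega_i(t)=(c+t)f_i(t)$. For $y\in[0,1]^{n-1}$, let $r=r(y)=(h-|y|)_+$, and let $(t;y)_i$ be the point obtained by inserting $t$ into $y$ in position $i$. Integration by parts along the segments $\{(t;y)_i\mid r\le t\le1\}$ gives
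\begin{equation}\label{eq:parts}
\int_W\varphi\,d\mu=\sum_{i=1}^n\int_{|y|<h}\omega_i(r)\,\varphi((r;y)_i)\,f_{-i}(y)\,dy
-\int_W\Bigl(\varphi+\sum_{i=1}^n(c+x_i)\,|\partial_i\varphi|\Bigr)f\,dx
\end{equation}
for $\varphi\in\cD$. Taking $\varphi=1$ and using~\eqref{eq:foc}, we obtain $\mu(W)=(nc+h)g(h)-P(h)=0$. Hence we may add a constant to $\varphi$ when checking~\eqref{eq:W}.

\section{Uniform values with $n\ge4$}\label{sec:four}

For uniform values and $0<h\le1$, we have $P(h)=1-h^n/n!$ and $g(h)=h^{n-1}/(n-1)!$, so that
\begin{equation}\label{eq:Cuniform}
C(h)=\frac{(n-1)!}{n\,h^{n-1}}-\frac{(n+1)h}{n^2}.
\end{equation}
Both $\mu$ and $W$ are invariant under permutations of the coordinates. It therefore suffices to check~\eqref{eq:W} for symmetric $\varphi$.

\begin{theorem}\label{thm:four}
For $n\ge4$ independent values which are uniform on $[c,c+1]$, pure bundling is optimal if and only if
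\[
c\ge\frac{n!-n-1}{n^2}.
\]
\end{theorem}

\begin{proof}
The right hand side is $C(1)$. By Proposition~\ref{prop:criterion}, we need to prove~\eqref{eq:W} when $c=C(h)$ and $0<h\le1$. Let $\varphi\in\cD$ be symmetric. For $y\in[0,1]^{n-1}$, define the symmetric functions
\[
F(y)=\varphi(y,1)\qquad\text{and}\qquad D(y)=\varphi(y,0)-\varphi(y,1)\ge0,
\]
and normalize $\varphi$ so that $\int F=0$. Put $\alpha=1+1/n$, $W'=\{y\in[0,1]^{n-1}\mid |y|\ge h\}$ and
\[
A=\int_{W'}D(y)\,dy,\qquad J=\int_W\bigl(\varphi(y,s)-F(y)\bigr)\,dy\,ds.
\]
Both integrands are nonnegative. From the description of $\mu$,
\[
\frac1n\int_W\varphi\,d\mu=-c\int_{W'}\varphi(y,0)\,dy-\alpha\int_W\varphi\,dx=I-cA-\alpha J,
\]
where
\[
I=\int_{|y|<h}\delta(|y|)F(y)\,dy\qquad\text{and}\qquad\delta(s)=c+\alpha(h-s).
\]
We prove that $I\le cA+\alpha J$ in four steps.

\smallskip\noindent\textbf{(1).} Let $1\le k\le n-1$, $z\in[0,1]^{n-1-k}$, $t\in[0,1]$ and $0<s\le1$. We claim that
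\begin{equation}\label{eq:exchange}
\EE F(z,Y_k^s)\le\EE\varphi(z,t,Y_k^s)\le\EE F(z,t,Y_{k-1}^s)+\EE D(z,t,Y_{k-1}^s),
\end{equation}
where $Y_0^s$ is the empty vector. The first inequality follows from symmetry by lowering the entry $1$ to $t$. The right hand side equals $\EE\varphi(z,t,Y_{k-1}^s,0)$, so the second inequality follows from Lemma~\ref{lem:facets} and symmetry if $k\ge2$, and from monotonicity if $k=1$.

\smallskip\noindent\textbf{(2).} Let $\nu$ be the measure $\rho(s)\,ds\,dt$ on $\{0<s<h,\ h-s\le t\le1\}$, where
\[
\rho(s)=\frac{\delta(s)\,s^{n-2}}{(n-2)!\,(1-h+s)}\le\frac{\delta(s)\,h\,s^{n-3}}{(n-2)!}.
\]
By~\eqref{eq:slice}, $I=\int\EE F(Y_{n-1}^s)\,d\nu$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. We apply~\eqref{eq:exchange} $n-2$ times, inserting $t,U_1,\dots,U_{n-3}$ in turn. This gives
\[
I\le\sum_{m=1}^{n-2}\int\EE D(t,U_1,\dots,U_{m-1},Y_{n-1-m}^s)\,d\nu+I',
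\qquad I'=\int\EE F(t,U_1,\dots,U_{n-3},s)\,d\nu.
\]
Since $s+t\ge h$, every argument of $D$ lies in $W'$. By~\eqref{eq:slice}, the $m$th term of the sum is $\int_{W'}d_mD$ for a density $d_m$ satisfying
\begin{equation}\label{eq:dm}
d_m\le\frac{(n-2-m)!\,\rho(s)}{s^{n-2-m}}\le\frac{(n-2-m)!}{(n-2)!}\,\delta(s)\,h\,s^{m-1}
\end{equation}
on its support, where $s$ is the sum of the last $n-1-m$ coordinates.

We bound $I'$ in two ways. Let $\bar\rho=\sup\rho$. First, apply~\eqref{eq:exchange} once more, inserting a variable $U'$ which is uniform on $[(h-t)_+,1]$. For each $s$, the vector $(t,U_1,\dots,U_{n-3},U')$ stochastically dominates a uniform point of $[0,1]^{n-1}$, so the resulting term in $F$ is at most $0$. This vector lies in $W'$, and the density of the term in $D$ is at most $\bar\rho\min(t,h)/\min(1,1-h+t)\le\bar\rho$. Hence $I'\le\bar\rho A$.

Second, use only the first inequality in~\eqref{eq:exchange}, inserting $U_{n-2}$. With $y=(t,U_1,\dots,U_{n-2})$, this gives $I'\le\int\EE\varphi(y,s)\,d\nu$. Again $\int\EE F(y)\,d\nu\le0$, while the point $(y,s)$ lies in $W$ and has density at most $\bar\rho$. Thus
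\begin{equation}\label{eq:last}
I'\le\bar\rho\,\min(A,J).
\end{equation}

\smallskip\noindent\textbf{(3).} Let $n\ge5$. Then $c\ge114/25>2\alpha$, and so $s\,\delta(s)\le s(c+\alpha(1-s))\le c$. Consequently $d_1\le(c+\alpha)/3$, while each of the $n-2$ quantities $d_2,\dots,d_{n-2},\bar\rho$ is at most $c/((n-2)(n-3))$. Therefore
\[
I\le\Bigl(\frac{c+\alpha}3+\frac c2\Bigr)A\le cA.
\]

\smallskip\noindent\textbf{(4).} Let $n=4$, so that $\alpha=5/4$ and $c=3/(2h^3)-5h/16$. If $h\le3/5$, then $c>6$, and
\[
d_1+d_2+\bar\rho\le\delta(0)\Bigl(\frac h2+h^2\Bigr)\le\frac23\Bigl(c+\frac34\Bigr)\le c,
\]
which gives $I\le cA$.

If $h\ge3/5$, then
\[
\bar\rho\le\frac h2\Bigl(ch+\frac{\alpha h^2}4\Bigr)=\frac3{4h}\le\alpha,
\]
so $I'\le\alpha J$ by~\eqref{eq:last}. It remains to show that $\int_{W'}(d_1+d_2)D\le cA$. Since $D$ is symmetric, we may permute coordinates in $d_1$ and in $d_2$ separately. We do this so that $d_1$ is supported on $\{y_1+y_2<h\}$, with $s=y_1+y_2$, and $d_2$ is supported on $\{y_1+y_2\ge h\}$, with $(s,t)=(y_1,y_2)$. By~\eqref{eq:dm},
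\[
d_1+d_2\le\max\Bigl(\frac c2,\frac3{4h}\Bigr)+\frac\alpha2\,(h-y_1-y_2)_+.
\]
On $W'$, the sum of any one, two or three of the numbers $h-y_i-y_j$ with $i<j$ is at most $h\le1$. After averaging over permutations, the density is therefore at most $\max(c/2,3/(4h))+5/24$. This is at most $c$, because $c\ge19/16$ and $c-3/(4h)\ge7/16$.
\end{proof}

\begin{example}
For $n=4,5,6,7$, the thresholds are $19/16$, $114/25$, $713/36$ and $5032/49$. At each of them, the optimal price is $nc+1$, and the bundle is sold with probability $1-1/n!$.
\end{example}

\begin{remark}
The uniform distribution on $[c,c+1]$ has nonnegative virtual values exactly when $c\ge1$. Taking $1\le c<19/16$ in Theorem~\ref{thm:four} shows that the two-item sufficient condition of~\cite{MHJ} fails for four uniform items.
\end{remark}

\section{Uniform values with $n=3$}\label{sec:three}

For three items,~\eqref{eq:Cuniform} gives $C(h)=2/(3h^2)-4h/9$ and $C(1)=2/9$, but the threshold turns out to be larger than $2/9$. For $0<h\le1$, write
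\[
c=C(h),\qquad\eta=1-h,\qquad\beta=1-c-4\eta.
\]
Both $c$ and $\eta$ are decreasing in $h$, so $\beta-\sqrt{48c\eta}$ increases strictly from $-\infty$ to $7/9$. Let $h_3$ be its unique zero, and let $c_3=C(h_3)$. Clearing denominators in $\beta^2=48c\eta$ shows that $h_3$ is a root of
\[
128h^6+432h^5-729h^4-2112h^3+2268h^2-36.
\]
Numerically, $h_3=0.9715\ldots$ and $c_3=0.2744\ldots$. We only need the bound $c_3>1/4$, which holds because $\beta>0.6>\sqrt{48c\eta}$ and $c>1/4$ at $h=0.98$.

\begin{theorem}\label{thm:three}
For three independent values which are uniform on $[c,c+1]$, pure bundling is optimal if and only if $c\ge c_3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion}, we may assume that $c=C(h)$ with $0<h\le1$. The image of $\mu|_W$ under $x\mapsto s=x_1+x_2$ has, on $[0,h)$, the density
\[
(c+1)s-2c(\eta+s)-4s(\eta+s)=-4s^2+\beta s-2c\eta.
\]
For every $\tau\ge0$, we have
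\begin{equation}\label{eq:hinge}
\int_0^\tau(\tau-s)(-4s^2+\beta s-2c\eta)\,ds=-\frac{\tau^2}6\,(2\tau^2-\beta\tau+6c\eta).
\end{equation}
If $c<c_3$, then $\beta>\sqrt{48c\eta}$, so $\tau=\beta/4$ satisfies $0<\tau<1/4<h$ and makes~\eqref{eq:hinge} positive. Thus $\varphi=(\tau-x_1-x_2)_+$ violates~\eqref{eq:W}.

Now let $c\ge c_3$, so that~\eqref{eq:hinge} is at most $0$ for all $\tau\ge0$. We prove~\eqref{eq:W} for a symmetric $\varphi\in\cD$ in three steps.

\smallskip\noindent\textbf{(1).} Put $F(y)=\varphi(y,1)$ for $y\in[0,1]^2$, put $a(t)=F(t,0)$, and normalize $\varphi$ so that $a(h/2)=0$. Let
\[
\ell(y)=1-\max(y_1,y_2,h-y_1-y_2)\qquad\text{and}\qquad H=c+1-4\ell.
\]
Here $\ell(y)$ is the length of the interval of those $x_3$ for which $(y,x_3)$ lies in $W$ and has largest coordinate $x_3$. On the negative part of $\mu$, we raise the largest coordinate to $1$, which does not increase $\varphi$. This gives
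\begin{equation}\label{eq:Lambda}
\frac13\int_W\varphi\,d\mu\le\Lambda(F),\qquad\text{where}\quad
\Lambda(F)=\int_{[0,1]^2}FH\,dy-2c\int_0^1a(t)\,\ell(t,0)\,dt.
\end{equation}
Equality holds for constant functions, so $\Lambda(1)=0$. Note that $\ell(t,0)$ equals $\eta+t$ for $t\le h/2$, and $1-t$ for $t\ge h/2$.

\smallskip\noindent\textbf{(2).} We parametrize half of the square by $(t,\theta t)$ with $t,\theta\in[0,1]$, and write $F_\theta(t)$ and $H_\theta(t)$ for the values of $F$ and $H$ at this point. With $s_0=(c-3+4h)/4$, we have
\begin{equation}\label{eq:H}
H_\theta(t)=\max\bigl(c-3+4t,\;4s_0-4(1+\theta)t\bigr),
\end{equation}
and the first expression is the maximum when $t\ge h/2$. Define
\[
M(\theta)=\int_{h/2}^1t\,H_\theta(t)\,dt-\int_0^{h/2}t\,H_\theta(t)_-\,dt
\qquad\text{and}\qquad E=c\int_{h/2}^1(1-t)\,dt.
\]
The identity $\Lambda(1)=0$ reads
\[
2\int_0^1M(\theta)\,d\theta-2E=2c\int_0^{h/2}(\eta+t)\,dt-\int_{[0,h/2]^2}H_+\,dy.
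\]
By Lemma~\ref{lem:aux}, $M$ is positive and the right hand side is nonnegative. Hence $w=M/\int_0^1M$ is a probability density on $[0,1]$ with $M\ge wE$.

Fix $\theta$, and let $b(t)=t(c-3+4t)-c\,w(\theta)(1-t)$. This convex quadratic is negative at $0$, so it changes sign once on $(0,\infty)$, from negative to positive. Its integral over $[h/2,1]$ is at least $M(\theta)-w(\theta)E\ge0$. Therefore $\int_\tau^1b\ge0$ for all $\tau\in[h/2,1]$. Since $F_\theta$ is nonincreasing and $F_\theta(h/2)\le a(h/2)=0$, we obtain
\[
\int_{h/2}^1F_\theta\,b\,dt-\int_0^{h/2}F_\theta\,t\,(H_\theta)_-\,dt\le F_\theta(h/2)\bigl(M(\theta)-w(\theta)E\bigr)\le0.
\]
We integrate this over $\theta$ and use $a(t)\ge\int_0^1F_\theta(t)w(\theta)\,d\theta$ for $t\ge h/2$. The result is
\begin{equation}\label{eq:local}
\Lambda(F)\le\int_{[0,h/2]^2}FH_+\,dy-2c\int_0^{h/2}a(t)(\eta+t)\,dt.
\end{equation}

\smallskip\noindent\textbf{(3).} On $[0,h/2]^2$, convexity and symmetry give $F(y)\le a(|y|)$. This is at most $0$ when $|y|\ge h/2$, while $H(y)=4(s_0-|y|)$ when $|y|\le h/2$. So~\eqref{eq:local} yields
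\[
\Lambda(F)\le\int_0^{h/2}a(s)\,m(s)\,ds,\qquad\text{where}\quad m(s)=4s(s_0-s)_+-2c(\eta+s).
\]
On $[0,h/2]$, the function $a$ is convex and nonincreasing, and it vanishes at $h/2$. It is therefore a nonnegative mixture of the functions $(\tau-s)_+$ with $0<\tau\le h/2$, and it suffices to show that $\int_0^\tau(\tau-s)m(s)\,ds\le0$ for all $\tau>0$.

Since $4s_0-2c=\beta$, this integral is given by~\eqref{eq:hinge} when $\tau\le s_0$. When $\tau\ge s_0$, its derivative is $\int_0^\tau m\le\frac23s_0^3-cs_0^2$, which is at most $0$ by Lemma~\ref{lem:aux}. Hence $\Lambda(F)\le0$, and~\eqref{eq:W} follows from~\eqref{eq:Lambda}.
\end{proof}

\begin{remark}
The proofs show that, below the threshold, one extra menu entry is enough to beat the best bundle price $nc+h$. If $h>1$, this entry gives a single item with small probability. If $h\le1$, which can happen only when $n=3$, it gives one item surely and each of the other two with probability slightly less than $1$.
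\end{remark}

\section{General densities with $n$ large}\label{sec:general}

\subsection{The characterization}
We now return to arbitrary $L$-regular densities. Symmetry is no longer available, and the interior density of $\mu$ can have either sign. We replace the first by an average over all orders of the coordinates, and handle the second through~\eqref{eq:parts}.

\begin{theorem}\label{thm:general}
Suppose that $f_1,\dots,f_n$ are $L$-regular and that $n\ge100\,e^{9L}$. For every $c\ge0$, the following are equivalent.
\begin{enumerate}
\item Pure bundling is optimal.
\item Some price which maximizes the revenue from the bundle is at most $nc+1$.
\item $(nc+1)\,g(1)\ge P(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(3) says that $c\ge C(1)$. The assumption of Section~\ref{sec:criterion} holds, so Proposition~\ref{prop:criterion} shows that~(1) implies~(2). The first order condition~\eqref{eq:foc} shows that~(2) implies~(3). It remains to prove~\eqref{eq:W} when $c=C(h)$ and $0<h\le1$.

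We have $1-P(1)\le K^n/n!\le(eK/n)^n\le2^{-n}$, and similarly $g(1)\le n2^{-n}$. Hence $P(h)\ge1/2$ and $c\ge1$. Let $V$ be distributed as $X$ conditioned on $X\in W$, so that its density is at most $2f$. Fix $\varphi\in\cD$, normalized so that $\EE\varphi(V)=0$, and put
\[
D_j(y)=\varphi((0;y)_j)-\varphi((1;y)_j),\qquad A_j=\int_{|y|\ge h}D_j(y)\,f_{-j}(y)\,dy.
\]
We proceed in three steps.

\smallskip\noindent\textbf{(1).} We estimate the derivative terms in~\eqref{eq:parts} segment by segment. If $|y|\ge h$, then $\int_0^1\omega_i|\partial_i\varphi|\,dt\ge(c/K)D_i(y)$. If $s=|y|\in(0,h)$, let $k_r$ be the probability density on $[r,1]$ whose mass on $[t,1]$ is
\[
T(t)=e^{-L(t-r)}\,\frac{1-t}{1-r}.
\]
Then $\omega_i(r)T(t)\le\omega_i(t)$, and $k_r\le(L+1)/(1-r)\le K/s$. Along the segment, $\varphi((r;y)_i)=\int_r^1T|\partial_i\varphi|\,dt+\int_r^1k_r\varphi\,dt$. Substituting into~\eqref{eq:parts} gives
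\begin{equation}\label{eq:reduce}
\int_W\varphi\,d\mu\le\sum_{i=1}^nI_i-\frac cK\sum_{j=1}^nA_j,
\end{equation}
where
\[
I_i=\int_{|y|<h}\int_r^1\omega_i(r)\,k_r(t)\,\varphi((t;y)_i)\,f_{-i}(y)\,dt\,dy.
\]
Let $\psi=(\varphi-\varphi(V))_+$. For each value of $V$, this function is convex, nonincreasing and nonnegative, and it vanishes at all points $x\ge V$. Changing the $j$th coordinate of its argument changes its value by at most $D_j$, evaluated at the other coordinates. Also $\varphi\le\EE\psi$. By~\eqref{eq:K} and~\eqref{eq:slice},
\begin{equation}\label{eq:Ii}
I_i\le(c+1)K^3\int\EE\,\psi((t;Y_{n-1}^s)_i)\,d\nu_i,
\qquad d\nu_i=f_{-i}(0)\,\frac{s^{n-3}}{(n-2)!}\,ds\,dt,
\end{equation}
where $\nu_i$ is supported on $\{0<s<h,\ h-s\le t\le1\}$.

\smallskip\noindent\textbf{(2).} Fix $i$, $s$, $t$ and $V$. Let $j_1,\dots,j_{n-1}$ be a uniformly random ordering of the indices other than $i$, and let $j_n=i$. Put $V'_j=(1+V_j)/2$ for $j\in\{j_1,j_2\}$, and $V'_j=V_j$ otherwise.

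For $0\le m\le n-2$, let $x^{(m)}$ be the random point whose coordinates $j_1,\dots,j_m$ agree with $V'$, whose coordinates $j_{m+1},\dots,j_{n-1}$ form a copy of $Y_{n-1-m}^s$, and whose $i$th coordinate is $t$. Obtain $x^{(n-1)}$ and then $x^{(n)}$ by resetting the coordinates $j_{n-1}$ and then $j_n$ to those of $V'$. Let $y^{(m)}$ be $x^{(m)}$ with the coordinate $j_m$ deleted. We claim that
\begin{equation}\label{eq:step}
\EE\psi(x^{(m-1)})\le\EE\psi(x^{(m)})+\EE D_{j_m}(y^{(m)})\qquad\text{for }1\le m\le n.
\end{equation}
For $m\le n-2$, condition on $j_1,\dots,j_{m-1}$. By Lemma~\ref{lem:facets}, the expectation of $\psi$ does not decrease when the simplex is replaced by its random facet $\{x_{j_m}=0\}$. We then raise the coordinate $j_m$ from $0$ to $V'_{j_m}$, which gives~\eqref{eq:step}. For $m\ge n-1$, only the coordinate $j_m$ changes, so~\eqref{eq:step} is immediate.

We have $\psi(x^{(n)})=0$, since $V'\ge V$. Moreover, $|y^{(m)}|\ge h$ for all $m$. For $m\le n-2$ this follows from $s+t\ge h$, and for $m\ge n-1$ it follows from $V'_{j_1}+V'_{j_2}\ge1$.

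\smallskip\noindent\textbf{(3).} Fix the ordering. We bound the density of $y^{(m)}$ after integrating over $V$, over the simplex and against $\nu_i$. Put
\[
a_m=K^m\,\frac{(n-2-m)!}{(n-2)!}\quad\text{for }1\le m\le n-2,\qquad a_{n-1}=a_n=a_{n-2}.
\]
The joint density of any set of coordinates of $V'$ is at most $2(2K)^2$ times the product of the corresponding $f_j$, and $dt\le Kf_i(t)\,dt$. If $m\le n-2$, then by~\eqref{eq:slice} and~\eqref{eq:K} the coordinates $j_{m+1},\dots,j_{n-1}$ have density at most
\[
f_{-i}(0)\,\frac{(n-2-m)!}{(n-2)!}\le Ka_m\prod_{l=m+1}^{n-1}f_{j_l}(x_{j_l}).
\]
If $m\ge n-1$, then integrating out $s$ gives a factor of at most $f_{-i}(0)/(n-2)!\le Ka_m$. In every case, the density of $y^{(m)}$ is at most $8K^4a_mf_{-j_m}$.

We now sum~\eqref{eq:step} over $m$, insert the result into~\eqref{eq:Ii}, and sum over $i$. When $i$ is uniformly distributed, so is each $j_m$. Hence
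\[
\sum_{i=1}^nI_i\le8(c+1)K^7\Bigl(\sum_{m=1}^na_m\Bigr)\sum_{j=1}^nA_j.
\]
Let $q=eK/(n-2)$, so that $q\le1/4$. The inequality $N!/(N-m)!\ge(N/e)^m$ gives $a_m\le q^m$ for $m\le n-2$, and so $\sum_ma_m\le4q/3+2q^2\le2q$. Since $c\ge1$ and $n-2\ge32eK^9$,
\[
\sum_{i=1}^nI_i\le\frac{32e\,cK^8}{n-2}\sum_{j=1}^nA_j\le\frac cK\sum_{j=1}^nA_j.
\]
Together with~\eqref{eq:reduce}, this proves~\eqref{eq:W}.
\end{proof}

\begin{remark}
For values on $[a,b]$, condition~(2) says that the best bundle price is at most $(n-1)a+b$. In other words, a buyer with the highest value for one item and the lowest value for all others is willing to pay it. By~\eqref{eq:K}, $g(1)$ is within a factor $K$ of $f(0)/(n-1)!$. So for fixed $L$, the threshold for $c$ has the order of $(n-1)!/(nf(0))$, and its factorial growth is not special to uniform values.
\end{remark}

\subsection{Further directions}
We have not optimized the constant $100\,e^{9L}$. Theorems~\ref{thm:four} and~\ref{thm:three} show that its best value for $L=0$ is $4$.

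\begin{oproblem}
Find the least $n_0(L)$ such that the equivalences of Theorem~\ref{thm:general} hold for all $L$-regular densities and all $n\ge n_0(L)$. Is $n_0(L)$ bounded by a linear function of $L$?
\end{oproblem}

\appendix
\section{An auxiliary lemma}

The following elementary estimates were used in the proof of Theorem~\ref{thm:three}, and we keep the notation of that proof.

\begin{lemma}\label{lem:aux}
Let $0<h\le1$, and suppose that $c=2/(3h^2)-4h/9$ is at least $1/4$. Then:
\begin{enumerate}
\item $1/5\le s_0\le3c/2$.
\item $M(\theta)>0$ for all $\theta\in[0,1]$.
\item $\int_{[0,h/2]^2}H_+\,dy\le ch^2/4\le2c\int_0^{h/2}(\eta+t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $s_0\le(c+1)/4\le3c/2$. By the inequality of arithmetic and geometric means,
\[
s_0=\frac1{6h^2}+\frac{4h}9+\frac{4h}9-\frac34\ge\Bigl(\frac89\Bigr)^{1/3}-\frac34>\frac15.
\]

(2) By~\eqref{eq:H} and part~(1), $H_\theta(t)\ge\max(4t-11/4,\;4/5-8t)$. Since $h/2<11/16$,
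\begin{align*}
M(\theta)&\ge\int_{11/16}^1t\Bigl(4t-\frac{11}4\Bigr)dt-\int_{1/10}^{11/16}t\,\min\Bigl(\frac{11}4-4t,\;8t-\frac45\Bigr)dt\\
&=\frac{25}{128}\cdot\frac{43}{48}-\frac{2209}{4800}\cdot\frac{13}{36}.
\end{align*}
Each integral has been evaluated as the area of a triangle times the abscissa of its centroid. The first product is greater than $1/6$, and the second is less than $1/6$.

(3) The second inequality holds because $\eta\ge0$. On $[0,h/2]^2$, we have $H\le c-3+4h$, which proves the first inequality when $h\le3/4$. If $h\ge3/4$, then $c\le23/27$, so $c-3+4t<0$ for $t\le h/2$, and hence $H_+(y)=4(s_0-|y|)_+$ on this square. As a function of $h$, $s_0$ is convex and is less than $1/3$ at both $h=3/4$ and $h=1$. Therefore
\[
\int_{[0,h/2]^2}H_+\,dy\le\frac23\,s_0^3\le\frac2{81}<\frac9{256}\le\frac{ch^2}4.\qedhere
\]
\end{proof}

\end{document}
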